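\documentclass[a4paper,12pt,oneside]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks,linktocpage]{hyperref}

\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\kod}{kod}
\DeclareMathOperator{\pr}{pr}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hol}{\mathcal{O}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{problem*}{Problem}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title[Rigid surfaces via bidouble covers]{Rigid but not infinitesimally rigid surfaces via bidouble covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
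We give a short proof of the theorem of Bauer and Pignatelli that a certain infinite series of surfaces of general type consists of rigid, but not infinitesimally rigid, surfaces. Their canonical models are free quotients of bidouble covers of a product of two Fermat curves. This reduces the theorem to a first order statement, which follows from the weights of the six quadratic monomials in three variables.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A compact complex manifold $M$ is \emph{rigid} if all its small deformations are isomorphic to it. This is the case if $M$ is \emph{infinitesimally rigid}, that is, if $H^1(\Theta_M)=0$. Morrow and Kodaira asked for a counterexample to the converse.

\begin{problem*}[{\cite[p.~45]{MK}}]
Is there a rigid compact complex manifold $M$ with $H^1(\Theta_M)\neq 0$?
\end{problem*}

Bauer and Catanese raised the question again for surfaces of general type \cite[Question~1.5]{BC}. They pointed out that, in view of the work of Burns and Wahl \cite{BW}, one should look for a surface whose canonical model is singular and does not deform. The problem was then solved by Bauer and Pignatelli.

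\begin{theorem*}[\cite{BP}]
Let $n\geq 8$ be even and prime to $3$. There exists a rigid minimal surface of general type $S_n$ with $h^1(\Theta_{S_n})=6$ and
\[
q(S_n)=0,\qquad K_{S_n}^2=2(n-3)^2,\qquad p_g(S_n)=\left(\frac n2-2\right)\left(\frac n2-1\right).
\]
\end{theorem*}

The purpose of this note is to give a simpler proof of this theorem, for the same surfaces and all the same values of $n$.

The surface $S_n$ is the minimal resolution of a surface $X_n=(C\times C)/G$ with six nodes, where $C$ is the Fermat curve of degree $n$ and $G\cong(\ZZ/n\ZZ)^2$. The difficulty is to show that no node can be smoothed. In \cite{BP} this is done by computing the quadratic part of the Kuranishi map of $S_n$. A formula of Kas \cite{Kas} turns it into six linear forms on $H^0(\Omega^1_{S_n}\otimes\Omega^2_{S_n})$. To prove them independent, the canonical and bicanonical systems of $C$ are split into eigenspaces by Pardini's theory \cite{Par}, six sections are selected, and each is evaluated at each node.

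The only other construction of such surfaces that we know is due to B\"ohning, Graf von Bothmer and Pignatelli \cite{BBP}. It gives one surface, with $K$ ample and $K^2=1{,}260{,}966$, as a $(\ZZ/7\ZZ)^4$-cover attached to a line arrangement whose incidence scheme is a double point.

Our starting point is that all stabilizers of $G$ on $C\times C$ lie in the $2$-torsion subgroup $H\cong(\ZZ/2\ZZ)^2$. Setting $D:=C/H$, we therefore have maps
\[
X_n\ \xleftarrow{\ \text{\'etale}\ }\ Y:=(C\times C)/H\ \xrightarrow{\ \ f\ \ }\ D\times D .
\]
Here $f$ is a bidouble cover, and the nodes of $Y$ come from nodes of its branch curve. A first order deformation of $X_n$ is a $G$-invariant one of $Y$, and these are controlled by two groups. The first comes from the base $D\times D$, and vanishes because $D$ is a triangle curve of genus at least $2$. The second measures the motions of the branch curve, and vanishes by inspection of six monomials. So we compute no obstruction for $S_n$, and we use neither the formula of Kas nor the structure theory of abelian covers.

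The surfaces are those of \cite{BP}, and the infinitesimal rigidity of $X_n$, which we prove directly, is known as a consequence of that paper (see the introduction of \cite{BBP}). The exact sequence which we attach to $f$ is the usual one in the study of natural deformations of bidouble covers, as in Catanese \cite{Cat} and, for normal covers, Manetti \cite{Man}. Comparing a cover with its branch divisor is also the strategy of \cite{BBP}. What we believe to be new is the use of the cover $f$ and the resulting computation in Section~\ref{sec:def}.

As in \cite{BP}, products give examples in all higher dimensions.

\begin{theorem*}[\cite{BP}]
For $n$ as above and every rigid compact complex manifold $M$, the product $S_n\times M$ is rigid and $H^1(\Theta_{S_n\times M})\neq0$. Such products realize the following pairs $(d,\kappa)$ of dimension and Kodaira dimension: $(3,-\infty)$, $(4,-\infty)$, $(4,4)$, and all pairs with $d\geq5$ and $\kappa\in\{-\infty,2,4,5,\dots,d\}$.
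\end{theorem*}

Sections~\ref{sec:criterion} and~\ref{sec:covers} contain two general statements, on resolutions of nodes and on covers. Both are essentially known, and we include their short proofs. In Section~\ref{sec:surfaces} we construct $S_n$ and $f$. The first theorem is proved in Section~\ref{sec:def} and the second in Section~\ref{sec:higher}. No result of \cite{BP} is used.

\section{A criterion for the rigidity of a resolution}\label{sec:criterion}

In this section we pass from a nodal surface to its minimal resolution.

\begin{definition}
A compact complex manifold $M$ is \emph{rigid} if, for every proper smooth holomorphic map $\mathfrak M\to B$ with a fibre $M_{b_0}\cong M$, we have $M_b\cong M$ for all $b$ near $b_0$.
\end{definition}

For a normal projective variety $X$ we set
\[
\Theta_X:=\mathcal Hom(\Omega^1_X,\hol_X),\qquad T^1(X):=\Ext^1(\Omega^1_X,\hol_X),
\]
where $\Omega^1_X$ is the sheaf of K\"ahler differentials. The space $T^1(X)$ classifies the first order deformations of $X$ \cite[Theorem~2.4.1]{Ser}. It contains $H^1(\Theta_X)$, by the local to global spectral sequence. We need two general facts about deformations over a germ.

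\begin{enumerate}
\item[(a)] $X$ has a semiuniversal deformation \cite{Gra}, whose base has tangent space $T^1(X)$. Hence all deformations of $X$ are trivial if $T^1(X)=0$.
\item[(b)] If $\rho\colon S\to X$ is a resolution with $R^1\rho_*\hol_S=0$, then $\rho$ extends to a morphism from any given deformation of $S$ to a deformation of $X$ over the same base \cite[Proposition~11.4]{KM}.
\end{enumerate}

The following criterion goes back to Burns and Wahl \cite{BW}.

\begin{theorem}\label{criterion}
Let $X$ be a projective surface whose singularities are $r$ nodes, and let $\rho\colon S\to X$ be its minimal resolution. If $T^1(X)=0$, then $S$ is rigid and $h^1(\Theta_S)=r$.
\end{theorem}

\begin{proof}
Nodes are rational singularities. So, by (a) and (b), in any deformation of $S$ the map $\rho$ extends to a family of maps $S_b\to X$. These have degree one, hence are resolutions of $X$, and $S_b$ is an iterated blow-up of $S$. Since $S_b$ and $S$ have the same Euler number, $S_b\cong S$.

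Let $E=E_1+\dots+E_r$ be the exceptional divisor. A vector field on a punctured neighbourhood of a node lifts to a $\pm1$-invariant vector field near $0\in\CC^2$, holomorphic at $0$ by Hartogs' theorem. By invariance it vanishes at $0$, so it lifts to the blow-up of $0$ and then descends to $S$. Therefore
\begin{equation}\label{extension}
\rho_*\Theta_S=\rho_*\Theta_S(E)=\Theta_X .
\end{equation}
The normal sequence of the $(-2)$-curve $E_i$ splits, so that
\[
\Theta_S(-kE)|_{E_i}\cong\hol_{\PP^1}(2k+2)\oplus\hol_{\PP^1}(2k-2).
\]
By \eqref{extension}, the coboundary map $\CC^r\cong H^0(\Theta_S(E)|_E)\to H^1(\Theta_S)$ is injective. On the other hand $\sum_{k\geq0}h^1(\Theta_S(-kE)|_E)=r$, so $R^1\rho_*\Theta_S$ has length at most $r$ by the theorem on formal functions. As $H^1(\rho_*\Theta_S)\subset T^1(X)=0$, the Leray spectral sequence gives $h^1(\Theta_S)\leq r$.
\end{proof}

\section{First order deformations of a simply ramified cover}\label{sec:covers}

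Let $f\colon Y\to W$ be a finite morphism from a normal projective surface onto a smooth one. Let $R_i$ be finitely many effective Cartier divisors on $Y$, no two of which have a common component.

\begin{definition}
We say that $f$ is \emph{simply ramified along the $R_i$} if every analytic local ring of $Y$ has the form
\[
\hol_{Y,y}=\hol_{W,f(y)}[z_i]_{i}\,/\,(z_i^2-\beta_i)_{i},\qquad \beta_i\in\hol_{W,f(y)},
\]
where $i$ runs over the indices with $y\in R_i$, and $z_i$ is a local equation of $R_i$.
\end{definition}

\begin{proposition}\label{sequence}
Assume that $f$ is simply ramified along the $R_i$. Let $G$ be a finite group acting on $Y$ and $W$, commuting with $f$ and preserving each $R_i$. Then there is an exact sequence of $G$-modules
\[
\bigoplus_i H^0(\hol_{R_i}(2R_i))\longrightarrow T^1(Y)\longrightarrow H^1(f^*\Theta_W),
\]
where $G$ acts on $\hol_{R_i}(2R_i)=\hol_Y(2R_i)/\hol_Y(R_i)$ by pull-back of functions.
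\end{proposition}

\begin{proof}
The sequence
\begin{equation}\label{cotangent}
0\to f^*\Omega^1_W\to\Omega^1_Y\to\Omega^1_{Y/W}\to0
\end{equation}
is exact on the left, because $f^*\Omega^1_W$ is locally free and $f$ is generically \'etale. Locally $\Omega^1_{Y/W}=\bigoplus_i(\hol_Y/z_i)\,dz_i$. The $i$-th summand is the subsheaf annihilated by the ideal $I_i$ of $R_i$, so the splitting is global and canonical. The $i$-th component of $d$ identifies $I_i/I_i^2$ with this summand. The locally free resolution $0\to I_i^2\to I_i$ of $I_i/I_i^2$ gives
\[
\mathcal Hom(I_i/I_i^2,\hol_Y)=0,\qquad \mathcal Ext^1(I_i/I_i^2,\hol_Y)=\hol_Y(2R_i)/\hol_Y(R_i).
\]
Hence $\Ext^1(\Omega^1_{Y/W},\hol_Y)=\bigoplus_iH^0(\hol_{R_i}(2R_i))$. Now apply $\Ext^1(-,\hol_Y)$ to \eqref{cotangent}. All maps are canonical, hence equivariant.
\end{proof}

\begin{remark}\label{invariants}
Let $p\colon V\to V/K$ be the quotient of a projective variety by a finite group. Taking $K$-invariants is exact, and $\hol_{V/K}=(p_*\hol_V)^K$ is a direct summand of $p_*\hol_V$. So $H^k(\mathcal F)=H^k(p^*\mathcal F)^K$ for every coherent sheaf $\mathcal F$ on $V/K$. If $p$ is \'etale, then $\Omega^1_V=p^*\Omega^1_{V/K}$, and in the same way $T^1(V/K)=T^1(V)^K$.
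\end{remark}

\section{The product-quotient surfaces and a bidouble cover}\label{sec:surfaces}

We now construct $S_n$, in coordinates which display a cyclic symmetry. Fix an even integer $n\geq8$ with $3\nmid n$, and let
\[
C:=\{w_0^n+w_1^n+w_2^n=0\}\subset\PP^2,\qquad G:=\{(t_0:t_1:t_2)\mid t_i^n=1\}\cong(\ZZ/n\ZZ)^2 .
\]
The group $G$ acts on $C$ by multiplying the coordinates. At a point of $C$ at most one coordinate vanishes. If none does, the stabilizer is trivial. If $w_0=0$, it consists of the elements $(\lambda:1:1)$, and similarly for $w_1$ and $w_2$. The quotient $C/G$ is a line, the image of $C$ under $(w_0^n:w_1^n:w_2^n)$.

Define $\varphi\colon G\to G$ by
\[
\varphi(t):=\left(\frac{t_2}{t_1}:\frac{t_0}{t_2}:\frac{t_1}{t_0}\right).
\]
If these three ratios are equal, their common value is a cube root of unity, hence is $1$ since $3\nmid n$. So $\varphi$ is an automorphism. Let $G$ act on $Z:=C\times C$ by
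\[
t\cdot(u,v):=(\varphi(t)u,\,tv),
\]
put $X_n:=Z/G$, and let $S_n$ be the minimal resolution of $X_n$.

\begin{remark}\label{symmetry}
Set $\zeta:=e^{2\pi i/n}$. Then $\varphi(1:\zeta^a:\zeta^b)=(1:\zeta^{a-2b}:\zeta^{2a-b})$, so these are the surfaces of \cite[Section~3]{BP}. Note that $\varphi$ commutes with the cyclic permutation of the indices $0,1,2$. Hence this permutation, applied to both $u$ and $v$, normalizes the action of $G$ on $Z$.
\end{remark}

Let $\sigma_i\in G$ be the sign change of the $i$-th coordinate, and let $H:=\{1,\sigma_0,\sigma_1,\sigma_2\}$. We have $\varphi(\sigma_i)=\sigma_i$.

\begin{proposition}\label{surfaces}
The points of $Z$ with nontrivial stabilizer are those where $u_i=v_i=0$ for some $i$, and there the stabilizer is $\langle\sigma_i\rangle$. The singularities of $X_n$ are six nodes. The surface $S_n$ is minimal of general type, with $q=0$, $K^2=2(n-3)^2$ and $p_g=(\frac n2-2)(\frac n2-1)$.
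\end{proposition}

\begin{proof}
Suppose that $t\neq1$ fixes $(u,v)$. By symmetry we may assume $v_0=0$ and $t=(\lambda:1:1)$. Then $\varphi(t)=(1:\lambda:\lambda^{-1})$ fixes $u$, so two of its entries agree. Thus $\lambda=-1$, $t=\sigma_0$ and $u_0=0$. Conversely, $\sigma_i$ fixes the $n^2$ points $u_i=v_i=0$ and acts as $-1$ on their tangent spaces. We get $3n^2$ points in orbits of length $n^2/2$, hence six nodes.

The divisor $K_{X_n}$ pulls back to $K_Z$ and to $K_{S_n}$. Since $\deg K_C=n(n-3)$, it follows that $K_{S_n}$ is nef with $K_{S_n}^2=K_Z^2/n^2=2(n-3)^2>0$. Next, $q=\dim H^1(\hol_Z)^G=2g(C/G)=0$. The Euler number of $S_n$ is
\[
\frac{n^2(n-3)^2-3n^2}{n^2}+6\cdot2=(n-3)^2+9,
\]
and Noether's formula gives $p_g=\frac14\bigl((n-3)^2-1\bigr)=(\frac n2-2)(\frac n2-1)$.
\end{proof}

Squaring the coordinates identifies $D:=C/H$ with the Fermat curve of degree $n/2\geq4$, which has genus at least $3$. Consider the $G$-equivariant maps
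\[
Z\xrightarrow{\ \pi\ }Y:=Z/H\xrightarrow{\ f\ }W:=D\times D
\]
and the reduced $G$-invariant curves
\[
\Gamma_i:=\{u_iv_i=0\}\subset Z,\qquad R_i:=\pi(\Gamma_i)\subset Y\qquad(i=0,1,2).
\]

\begin{proposition}\label{cover}
The map $Y\to X_n$ is \'etale. The $R_i$ are Cartier divisors with $\pi^*R_i=\Gamma_i$, and $f$ is simply ramified along them.
\end{proposition}

\begin{proof}
All stabilizers lie in $H$, so $G/H$ acts freely on $Y$.

Let $(P,Q)\in Z$. Choose a local coordinate $a$ centred at $P$, taking $a=u_i/u_{i+1}$ if $u_i(P)=0$ (indices are modulo $3$). A local coordinate on $D$ is then $a^2$ if some $u_i$ vanishes at $P$, and $a$ otherwise. Choose $b$ at $Q$ in the same way.

If $(P,Q)$ has trivial stabilizer, then $a,b$ are coordinates on $Y$, and $f$ is given by $(a,b)$, $(a^2,b)$, $(a,b^2)$ or $(a^2,b^2)$. The coordinates which get squared are local equations of the $\Gamma_i$ through the point, one for each.

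Otherwise $u_i(P)=v_i(Q)=0$ for some $i$, and only $\Gamma_i$ passes through the point. Put $x=a^2$, $y=b^2$, $z=ab$. Then $Y$ is locally $\{z^2=xy\}$, the map $f$ is $(x,y)$, and $z$ is a local equation of both $R_i$ and $\Gamma_i$.
\end{proof}

\section{The rigidity of \texorpdfstring{$X_n$}{Xn} and \texorpdfstring{$S_n$}{Sn}}\label{sec:def}

Together with Proposition~\ref{surfaces}, the next statement gives the first theorem of the introduction.

\begin{theorem}\label{main}
Let $n\geq8$ be even and prime to $3$. Then $T^1(X_n)=0$. Consequently $S_n$ is rigid and $h^1(\Theta_{S_n})=6$.
\end{theorem}

\begin{proof}
By Proposition~\ref{cover} we may apply Proposition~\ref{sequence} to $f$. Take $G$-invariants and use Remark~\ref{invariants}, for $Y\to X_n$ in the middle term and for $\pi$ in the outer terms. We obtain an exact sequence
\[
\bigoplus_{i=0}^2H^0(\hol_{\Gamma_i}(2\Gamma_i))^G\longrightarrow T^1(X_n)\longrightarrow H^1(\pi^*f^*\Theta_W)^G .
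\]
The outer terms vanish by Lemmas~\ref{base} and~\ref{branch} below. Theorem~\ref{criterion} then gives the assertions on $S_n$.
\end{proof}

\begin{lemma}\label{base}
$H^1(\pi^*f^*\Theta_W)^G=0$.
\end{lemma}

\begin{proof}
We have $\pi^*f^*\Theta_W=\pr_1^*L\oplus\pr_2^*L$, where $L$ is the pull-back of $\Theta_D$ to $C$. Since $g(D)\geq2$, we have $H^0(L)=0$, and the K\"unneth formula gives $H^1(\pr_j^*L)=H^1(L)$. As $\varphi$ is an automorphism, for both $j$ the invariant part is $H^1(L)^G=H^1(\Theta_D)^G$.

The map $D\to D/G=\PP^1$ has three branch points, and the invariant local vector fields on $D$ are the lifts of the vector fields on $\PP^1$ vanishing at these points. So $H^1(\Theta_D)^G=H^1(\Theta_{\PP^1}(-3))=H^1(\hol_{\PP^1}(-1))=0$.
\end{proof}

\begin{lemma}\label{branch}
$H^0(\hol_{\Gamma_i}(2\Gamma_i))^G=0$ for $i=0,1,2$.
\end{lemma}

\begin{proof}
By Remark~\ref{symmetry} we may take $i=0$. The rational function
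\[
h:=\left(\frac{u_1v_1}{u_0v_0}\right)^2\qquad\text{satisfies}\qquad t^*h=\left(\frac{t_1}{t_2}\right)^4h\quad\text{for all }t\in G.
\]
It defines a nonzero section of $\hol_{\Gamma_0}(2\Gamma_0)$, which is not invariant because $\zeta^4\neq1$. It therefore suffices to show that every invariant section $s$ is a constant multiple of $h$.

Let $F\cong C$ be a component of $\Gamma_0$, and write $w$ for its coordinates, so that $w=u$ or $w=v$. The restriction of $\hol_Z(2\Gamma_0)$ to $F$ is $\hol_C(2)$, with $h$ corresponding to $w_1^2$. The sections of $\hol_C(2)$ are the quadratic forms in $w$. Hence, on $F$, the function $s/h$ is a linear combination of the six linearly independent functions
\begin{equation}\label{monomials}
1,\quad\frac{w_0}{w_1},\quad\frac{w_0^2}{w_1^2},\quad\frac{w_2}{w_1},\quad\frac{w_0w_2}{w_1^2},\quad\frac{w_2^2}{w_1^2}.
\end{equation}
The following element $\tau\in G$ preserves $F$, acts on it as $(1:\zeta:\zeta^{-1})$, and multiplies $h$ by $\zeta^m$:
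\[
\begin{array}{l|c|c|c}
\hfil F&\tau&\varphi(\tau)&m\\ \hline
C\times\{Q\},\ v_0(Q)=0&(\zeta:1:1)&(1:\zeta:\zeta^{-1})&0\\
\{P\}\times C,\ u_0(P)=0&(1:\zeta:\zeta^{-1})&(\zeta^{-3}:1:1)&8
\end{array}
\]
Thus $\tau^*$ multiplies $s/h$ by $\zeta^{-m}$. It multiplies the functions \eqref{monomials} by $\zeta^{-k}$, with $k=0,1,2,2,3,4$ respectively. Since $n\geq8$, neither $0$ nor $8$ is congruent modulo $n$ to $1$, $2$, $3$ or $4$. So $s/h$ is constant on $F$.

Finally, every component $\{P\}\times C$ meets every component $C\times\{Q\}$, and at the point $(P,Q)$ the section $h$ does not vanish, because $u_1v_1\neq0$ there. Hence all these constants are equal.
\end{proof}

\begin{remark}
The case $n=8$ needs no separate treatment here. In the arXiv version of \cite{BP}, three of the six selected sections involve holomorphic $1$-forms on $C$ of characters $(2,\frac n2+2)$, $(\frac n2-4,2)$ and $(\frac n2+2,\frac n2-4)$. For $n=8$ these eigenspaces are zero, so that argument requires a different selection in this case.
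\end{remark}

\section{Examples of higher dimension}\label{sec:higher}

For completeness we deduce the second theorem of the introduction. The argument is that of \cite[Section~5]{BP}.

\begin{theorem}
Let $n\geq8$ be even and prime to $3$, and let $M$ be a rigid compact complex manifold. Then $S_n\times M$ is rigid and $H^1(\Theta_{S_n\times M})\neq0$. The dimension $d$ and the Kodaira dimension $\kappa$ of such a product can be $(3,-\infty)$, $(4,-\infty)$, $(4,4)$, or any pair with $d\geq5$ and $\kappa\in\{-\infty,2,4,5,\dots,d\}$.
\end{theorem}

\begin{proof}
Since $S_n$ is regular and of general type, $H^1(\hol_{S_n})=H^0(\Theta_{S_n})=0$. By the K\"unneth formula, the natural map
\[
H^k(\Theta_{S_n})\oplus H^k(\Theta_M)\longrightarrow H^k(\Theta_{S_n\times M})
\]
is then bijective for $k=1$ and injective for $k=2$. In particular $h^1(\Theta_{S_n\times M})\geq6$.

These two maps are the tangent map and the obstruction map of the morphism of deformation functors which sends two families to their product. A morphism which is surjective on tangent spaces and injective on obstruction spaces is smooth \cite[Lemma~6.1]{FM}. As the tangent map is bijective, the induced map of Kuranishi spaces $\Def(S_n)\times\Def(M)\to\Def(S_n\times M)$ is an isomorphism. So every small deformation of $S_n\times M$ is a product of small deformations of the factors, and is isomorphic to $S_n\times M$.

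We have $\kod(S_n\times M)=2+\kod(M)$. The first three pairs are obtained from $M=\PP^1$, $\PP^2$ and $S_n$. The others follow from \cite[Theorem~1.4]{BC}, which provides, in each dimension $l\geq3$, rigid projective manifolds of Kodaira dimensions $-\infty,0,2,3,\dots,l$.
\end{proof}

\end{document}
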